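\documentclass[12pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\pp{{\mathfrak p}}
\def\grade{\operatorname{grade}}

\begin{document}
\title{A short proof of the Bruns--Ichim bound for Hilbert quasipolynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns and Ichim bounded the grade of the Hilbert quasipolynomial of a
graded module. We show that their bound can be read off from one
well-chosen denominator of the Hilbert series. The same denominator
controls the periods of the individual coefficients, and so gives
McMullen's theorem on rational polytopes.
\end{abstract}

\maketitle

\section{Hilbert series and quasipolynomials}

Throughout, $R=\bigoplus_{i\ge0}R_i$ is a commutative graded algebra,
finitely generated over the field $K=R_0$ by elements of any positive
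degrees, and $M\ne0$ is a finitely generated $\ZZ$-graded $R$-module.
We write $H(M,n)=\dim_KM_n$ and $H_M(t)=\sum_nH(M,n)t^n$. Our tool is
the classical theorem of Hilbert--Serre, in its version for series:

\begin{theorem}\label{HS}
Let $z_1,\dots,z_m\in R$ be homogeneous of positive degree, and
suppose that $M/(z_1,\dots,z_m)M$ has finite length. Then
$$
H_M(t)=\frac{f(t)}{(1-t^{\deg z_1})\cdots(1-t^{\deg z_m})}
\qquad\text{for some } f\in\ZZ[t,t^{-1}].
$$
\end{theorem}

To keep the note self-contained we recall the textbook argument
(\cite{AM}, Theorem 11.1). By the graded Nakayama lemma, homogeneous
lifts of a $K$-basis of $M/(z_1,\dots,z_m)M$ generate $M$ over the
polynomial ring $K[Z_1,\dots,Z_m]$, where $Z_j$ acts as $z_j$. For
finitely generated graded modules over this ring the formula follows
by induction on $m$, the case $m=0$ being trivial. Indeed, the kernel
$N$ and the cokernel $C$ of multiplication by $Z_m$ are finitely
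generated over $K[Z_1,\dots,Z_{m-1}]$, and
$(1-t^g)H_M(t)=H_C(t)-t^gH_N(t)$ for $g=\deg z_m$.

A \emph{quasipolynomial} is a function $Q(n)=\sum_ia_i(n)n^i$ on
$\ZZ$, given by a finite sum with periodic coefficients
$a_i:\ZZ\to\CC$. The $a_i$ are determined by the values of $Q$ at
large $n$, as one sees on each residue class modulo a common period.
Their least common period $\pi$ is the \emph{period} of $Q$.

One passes from series to quasipolynomials by partial fractions
(\cite{EC}, Chapter~4). By Theorem \ref{HS}, applied to algebra
generators of $R$, the nonzero poles $\zeta$ of $H_M(t)$ are roots of
unity. Up to a Laurent polynomial, $H_M(t)$ is a linear combination of
the series
$$
(1-t/\zeta)^{-k}=\sum_{n\ge0}\binom{n+k-1}{k-1}\zeta^{-n}t^n,
$$
with $k$ between $1$ and the order of the pole $\zeta$. Hence for
$n\gg0$ the function $H(M,n)$ agrees with the \emph{Hilbert
quasipolynomial}
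\begin{equation}\label{pf}
Q(n)=\sum_\zeta q_\zeta(n)\zeta^{-n},
\end{equation}
where $q_\zeta$ is a polynomial of degree less than the order of the
pole $\zeta$. We set $q_\zeta=0$ if $\zeta$ is not a pole.

Only $\pi$-th roots of unity occur in \eqref{pf}, where $\pi$ is the
period of $Q$. In fact, passing from $Q(n)$ to $Q(n)-Q(n-\pi)$ removes
the highest power of $n$ and keeps the coefficients $\pi$-periodic, so
$(1-t^\pi)^kH_M(t)$ is a Laurent polynomial for large $k$.

It is customary to take a system of parameters of $M$ for the $z_j$ in
Theorem \ref{HS}. But the theorem allows as many elements as we like,
and factors of the denominator that do not vanish at $\zeta$ have no
effect on the bound for $\deg q_\zeta$. We shall use this freedom.

\section{The bound on the grade}

The \emph{grade} of $Q$, a notion due to Ehrhart \cite{E}, is the
least $\delta\ge-1$ for which all $a_i$ with $i>\delta$ are constant.
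The following is the main theorem of Bruns and Ichim (\cite{BI},
Theorem 2).

\begin{theorem}\label{main}
Let $Q(n)=\sum_ia_i(n)n^i$ be the Hilbert quasipolynomial of $M$ and
$\pi$ its period. Let $I\subset R$ be the ideal generated by the
homogeneous elements whose degree is positive and coprime to $\pi$.
Then
$$
\grade Q<\dim M/IM.
$$
\end{theorem}

The word ``positive'' makes a difference only for $\pi=1$, when
$\grade Q=-1$ anyway. It spares us a convention on the dimension of
the zero module.

\begin{proof}
Put $s=\dim M/IM$. Choose homogeneous generators $x_1,\dots,x_r$ of
$I$ with degrees coprime to $\pi$, and a homogeneous system of
parameters $y_1,\dots,y_s$ for $M/IM$ (\cite{BH}, 1.5.17). Then
$M/(x_1,\dots,x_r,y_1,\dots,y_s)M$ has finite length, so Theorem
\ref{HS} gives
$$
H_M(t)=\frac{f(t)}
{\prod_{j=1}^r(1-t^{\deg x_j})\ \prod_{k=1}^s(1-t^{\deg y_k})}.
$$
Let $\zeta\ne1$ be a $\pi$-th root of unity. The first product does
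not vanish at $\zeta$, since each $\deg x_j$ is coprime to $\pi$. The
second vanishes to order at most $s$, since each of its factors has
simple roots. Thus $\deg q_\zeta<s$. For $i\ge s$, therefore, only the
polynomial $q_1$ contributes to $a_i$ in \eqref{pf}, and $a_i$ is
constant.
\end{proof}

The proof in \cite{BI} is an induction on $\dim M$. It needs a prime
avoidance lemma for elements of degree coprime to $\pi$, dimension
estimates for $M/xM$ and $(0:x)_M$, and a second induction that
recovers the grade of $Q$ from that of $Q(n)-Q(n-\deg x)$. All three
are avoided above, because the $x_j$ need not be part of a system of
parameters of $M$.

We also never have to compare the periods of different modules. This
is a delicate point in an induction, since the period can grow on
passing to $M/xM$. For example, take $R=K[x,y]$ with $\deg x=1$,
$\deg y=2$, and $M=R^2\oplus(R/xR)(-1)$. Then $H(M,n)=n+2$ for
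$n\ge0$, while $H(M/xM,n)$ alternates between $2$ and $1$.

The ingredients of our proof are well known. Poles at roots of unity
are used to study the periods of coefficients by Beck, Sam and Woods
\cite{BSW} and, for weighted polynomial rings, by Caboara and Mascia
\cite{CM}. Puthenpurakal \cite{P} bounds the grade for rings of
invariants by means of the denominator given by a system of parameters
that contains linear forms. The closest work is Derksen's \cite{D},
which we cite from memory and do not use. It describes the least
common denominator of the Hilbert series of all submodules of $M$
through the dimensions of the quotients of $M$ by the elements of $R$
whose degree is not divisible by a given integer. That description
implies our estimate for the poles, so we claim no novelty for the
estimate itself. Our contribution is the direct route to Theorem
\ref{main}.

The argument also applies to the nonconstant coefficients.

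\begin{corollary}\label{periods}
Let $p\ge1$ be an integer, and let $I_p$ be the ideal generated by the
homogeneous $x\in R$ of positive degree such that $\gcd(\deg x,\pi)$
divides $p$. Then $a_i$ is $p$-periodic for all $i\ge\dim M/I_pM$.
\end{corollary}

\begin{proof}
Repeat the proof with $I_p$ in place of $I$. If $\zeta^\pi=1$ and
$\zeta^p\ne1$, then $\zeta^{\deg x_j}\ne1$ for all $j$, and so
$\deg q_\zeta<s$. Hence only $p$-th roots of unity contribute to $a_i$
for $i\ge s$.
\end{proof}

\section{An application to Ehrhart quasipolynomials}

Bruns and Ichim deduced from Theorem \ref{main} a conjecture of
Ehrhart \cite{E}, first proved by McMullen \cite{M} and by Stanley
\cite{S}. It is the case $p=1$ of the next theorem. With Corollary
\ref{periods} at hand, their deduction yields the general case, which
is due to McMullen (\cite{M}, Theorem 6).

\begin{theorem}
Let $P\subset\RR^m$ be a rational polytope with Ehrhart
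quasipolynomial $E_P(n)=\sum_ia_i(n)n^i$, and let
$0\le\delta\le\dim P$. Suppose that $p\ge1$ is an integer such that
the affine span of $pF$ meets $\ZZ^m$ for every face $F$ of dimension
$\delta$. Then $a_i$ is $p$-periodic for all $i\ge\delta$.
\end{theorem}

\begin{proof}
Let $R$ be the Ehrhart ring of $P$ over $K$. It has as a basis the
monomials $X^aT^n$ with $n\ge0$ and $a\in nP\cap\ZZ^m$, and is graded
by $n$. It is finitely generated by Gordan's lemma, and its Hilbert
quasipolynomial is $E_P$. Let $\pi$ be the period.

Take $n=p\ell$ for a large prime $\ell$ not dividing $\pi$, so that
$\gcd(n,\pi)$ divides $p$. For each face $F$ of dimension $\delta$,
the integer points in the affine span of $nF$ form a translate of a
lattice of rank $\delta$ that does not depend on $\ell$. As $\ell$ is
large, $nF$ contains such a point $a_F$. The monomials $X^{a_F}T^n$
generate an ideal $J\subset I_p$, and by Corollary \ref{periods} it is
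enough to show that $\dim R/J\le\delta$.

A minimal prime $\pp$ of $J$ is a monomial ideal. By \cite{BH}, 6.1.7,
it is spanned by the monomials lying outside the cone over some face
$G$ of $P$, possibly empty, and $\dim R/\pp=\dim G+1$. Since
$X^{a_F}T^n\in\pp$, the face $G$ contains none of the faces $F$.
Therefore $\dim G<\delta$ and $\dim R/\pp\le\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to
commutative algebra}, Addison-Wesley, 1969.

\bibitem{BSW} M. Beck, S. V. Sam and K. M. Woods, \emph{Maximal
periods of (Ehrhart) quasi-polynomials}, J. Combin. Theory Ser. A
\textbf{115} (2008), 517--525.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
rev. ed., Cambridge University Press, 1998.

\bibitem{BI} W. Bruns and B. Ichim, \emph{On the coefficients of
Hilbert quasipolynomials}, Proc. Amer. Math. Soc. \textbf{135} (2007),
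1305--1308; arXiv:math/0512329.

\bibitem{CM} M. Caboara and C. Mascia, \emph{A partial
characterization of Hilbert quasi-polynomials in the non-standard
case}, arXiv:1607.05468.

\bibitem{D} H. Derksen, \emph{Universal denominators of Hilbert
series}, J. Algebra \textbf{285} (2005), 586--607.

\bibitem{E} E. Ehrhart, \emph{Polyn\^omes arithm\'etiques et m\'ethode
des poly\`edres en combinatoire}, Birkh\"auser, 1977.

\bibitem{M} P. McMullen, \emph{Lattice invariant valuations on
rational polytopes}, Arch. Math. (Basel) \textbf{31} (1978/79),
509--516.

\bibitem{P} T. J. Puthenpurakal, \emph{Fixed points and grade of
Hilbert polynomial of invariant rings}, arXiv:2512.00811.

\bibitem{S} R. P. Stanley, \emph{Decompositions of rational convex
polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

\bibitem{EC} R. P. Stanley, \emph{Enumerative combinatorics}, Vol. 1,
2nd ed., Cambridge University Press, 2012.

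\end{thebibliography}

\end{document}
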